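# A proof of the Dirac–Hamilton–Jacobi theorem by tangency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leok, Ohsawa and Sosa proved a Hamilton–Jacobi theorem for possibly degenerate Lagrangians with holonomic or nonholonomic constraints. We give a short proof of the full theorem. Along the graph of a vector field, every Lagrangian is tangent to a Lagrangian that is affine in the velocity. For that affine Lagrangian, the equation of motion is the Hamilton–Jacobi equation. When the Lagrangian is convex in the velocity, the argument also covers non-differentiable vector fields. We also give a short proof of the companion reduction theorem for Chaplygin systems.

## 1. The theorem

All objects are smooth unless stated otherwise. Let $Q$ be a manifold, let $\Delta\subset TQ$ be a distribution with annihilator $\Delta^\circ\subset T^*Q$, and let $L:TQ\to\mathbb R$ be any Lagrangian. In a chart, $L_q$ and $L_v$ denote the partial derivatives of $L$, and $\partial_i=\partial/\partial q^i$. Repeated indices are summed.

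The *Lagrange–Dirac equations* of Yoshimura and Marsden [2], for a curve $(q,v,p)$ in $TQ\oplus T^*Q$, are

$$
\dot q=v,\qquad \dot q\in\Delta,\qquad p=L_v(q,v),\qquad \dot p-L_q(q,v)\in\Delta^\circ. \tag{1}
$$

The distribution $\Delta$ is *completely nonholonomic* if its local sections and their iterated Lie brackets span every tangent space of $Q$.

**Theorem 1** (Leok–Ohsawa–Sosa [1, Theorem 4.1]). *Let $X$ be a vector field and $\gamma$ a one-form on $Q$ such that, at every point $q$,*

$$
X(q)\in\Delta_q,\qquad \gamma(q)=L_v(q,X(q)),\qquad d\gamma(u,w)=0\ \text{ for all }u,w\in\Delta_q. \tag{2}
$$

*Put $h=\langle\gamma,X\rangle-L\circ X$. The following are equivalent.*

*(i) For every integral curve $c$ of $X$, the lifted curve $(c,\,X\circ c,\,\gamma\circ c)$ solves (1).*

*(ii) The Dirac–Hamilton–Jacobi equation $dh\in\Delta^\circ$ holds on $Q$.*

*If $Q$ is connected and $\Delta$ is completely nonholonomic, they are also equivalent to:*

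*(iii) $h$ is constant.*

In the notation of [1], the first two conditions in (2) say that $\Upsilon=X\oplus\gamma$ takes values in $\mathcal K$, and $h$ is $\mathcal E\circ\Upsilon$.

Integral curves are defined on open intervals, so $X$ need not be complete. The statement in [1] writes $c:\mathbb R\to Q$, but its proof takes an integral curve through an arbitrary point and so uses this convention. For complete $X$ the two readings agree.

## 2. Earlier proofs and what is new

**Earlier results.** For regular Lagrangians, the nonholonomic Hamilton–Jacobi theorem is due to Iglesias-Ponte, de León and Martín de Diego [3]. Ohsawa and Bloch [4] gave a symplectic proof for Lagrangians of mechanical type, and obtained (iii) from the Chow–Rashevskii theorem.

Cariñena, Gràcia, Marmo, Martínez, Muñoz-Lecanda and Román-Roy characterized (i) in terms of the one-form $i_Xd\gamma+dh$. They treated regular constrained systems [6, Theorem 3] and singular unconstrained systems [7, Theorem 5]. Kozlov [8] studies such invariance conditions as generalized Lamb equations. Degeneracy and constraints were treated together in [1], and Leok and Sosa [9] extended that theory to Lie algebroids.

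**The simplest earlier proof.** The proof in [1] has four steps.

1. Compute $\dot p$ against a vector of $\Delta$, and exchange indices using $d\gamma|_\Delta=0$.
2. Expand $d\big(\gamma_iX^i-L(q,X(q))\big)$ by the product and chain rules, cancel the terms containing the Jacobian of $X$, and match the result with step 1.
3. Use these calculations again for the converse.
4. Obtain (iii) from [4], and hence from the Chow–Rashevskii theorem.

Step 4 can be replaced by an elementary bracket argument of de León, Marrero and Martín de Diego [5, Section 3]. Steps 1–3 together with that argument form the simplest proof of Theorem 1 that I can assemble from the literature. This is the proof I compare against.

**What is new.** Steps 1–3 are replaced by a reduction to a Lagrangian that is affine in the velocity, whose equation of motion takes one line to write down. The function $h$ is never expanded, and no derivative of $X$ appears in any formula. Both implications are read off at once.

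The earlier proof is already elementary, and both proofs lead to the same identity. The gain is that a tangency replaces the expansion, cancellation and matching in step 2, and explains why they work. The tangency can also hold when the Jacobian of $X$ does not exist, and the proof then still applies (Proposition 2).

The affine Lagrangian itself is classical. It is the integrand of Hilbert's invariant integral, and its difference from $L$ is the Weierstrass excess function. Carathéodory's method of equivalent problems [10] uses it with $\gamma$ exact and concludes by minimization. That conclusion is unavailable here, because nonholonomic trajectories are in general not constrained extremals of the action. The point of this note is that the tangency alone suffices. To my knowledge, Theorem 1 has not been proved in this way before. The bracket argument for (iii) is that of [5], and is reproduced in full.

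## 3. Proof of Theorem 1

A lifted integral curve satisfies the first three equations of (1) by hypothesis, so only the fourth is in question. Consider the affine Lagrangian

$$
\ell(q,v)=\gamma_i(q)\,v^i-h(q).
$$

On the graph of $X$, the functions $L$ and $\ell$ have the same value, by the definition of $h$. They also have the same fibre derivative there, namely $\gamma$. The directions along the graph and along the fibre together span the tangent space of $TQ$. Hence

$$
dL=d\ell\quad\text{at every point of the graph of }X. \tag{3}
$$

Along a lifted integral curve we have $p=\gamma(q)$ and $\dot q=v=X(q)$, so

$$
\dot p-L_q\;=\;\dot p-\ell_q\;=\;(\partial_i\gamma_j-\partial_j\gamma_i)X^i\,dq^j+dh\;=\;d\gamma(X,\cdot)+dh. \tag{4}
$$

By (2), $d\gamma(X,\cdot)\in\Delta^\circ$. The fourth equation of (1) therefore says exactly that $dh\in\Delta^\circ$ along the curve. Every point of $Q$ lies on an integral curve, so (i) and (ii) are equivalent.

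Clearly (iii) implies (ii). Conversely, the local vector fields that annihilate $h$ are closed under brackets, since $[Y,Z]h=Y(Zh)-Z(Yh)$. Under (ii) they include all sections of $\Delta$. If $\Delta$ is completely nonholonomic, they therefore span $TQ$, so $dh=0$. If $Q$ is also connected, $h$ is constant. ∎

This is the whole proof. It does not depend on the remaining sections.

## 4. Mechanical and convex Lagrangians

Let $L=\tfrac12 g(v,v)-V(q)$, where $g$ is a possibly degenerate symmetric form. Then $\gamma=g(X,\cdot)$ and $h=\tfrac12g(X,X)+V$, and the tangency (3) amounts to completing the square:

$$
L=\langle\gamma,v\rangle-h+\tfrac12\,g(v-X,\,v-X).
$$

On an integral curve of $X$, the square contributes nothing to the equation of motion. The first term contributes a magnetic force, which the constraint absorbs because $d\gamma|_\Delta=0$. Only the force of the potential $h$ remains, and (ii) says that the constraint absorbs it too.

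Lagrangians that are affine in the velocity appear in [1, Section IV E] as a case in which the Hamilton–Jacobi equation gives no information about the dynamics. The proof above shows that the general theorem reduces to this case.

For convex Lagrangians, (3) holds even if the graph of $X$ has no tangent space.

**Proposition 2.** *Suppose that $L$ is convex on each fibre. Let $X$ be any section of $\Delta$, not necessarily continuous, such that (2) holds and both $\gamma$ and $h$ are smooth. Call a differentiable curve $c$ an integral curve if $\dot c=X\circ c$. Then (ii) implies (i). If $X$ is continuous, all the conclusions of Theorem 1 hold.*

*Proof.* A convex function lies above its tangent planes, so $L-\ell\ge0$ on $TQ$, with equality on the graph of $X$. Each point of the graph is thus a minimum of the smooth function $L-\ell$, which gives (3). Equation (4) follows as before, and so (ii) implies (i).

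If $X$ is continuous, Peano's existence theorem gives an integral curve through every point, so (i) implies (ii). The argument for (iii) involves only $h$ and $\Delta$, and is unchanged. ∎

Such fields arise from degeneracy. If $g$ is positive semidefinite, adding an arbitrary section of $\Delta\cap\ker g$ to $X$ changes neither $\gamma$ nor $h$.

## 5. The reduced equation for Chaplygin systems

The second Hamilton–Jacobi theorem of [1], Theorem 5.2, lifts solutions from a quotient by symmetry. Its proof there follows [11] and computes with Lie brackets of horizontal vector fields. It is shorter to split $\gamma$ using the connection and differentiate once. This splitting is the standard one from cotangent bundle reduction.

Let a Lie group $G$ with Lie algebra $\mathfrak g$ act freely and properly on $Q$, preserving $L$ and $\Delta$. Let $\pi:Q\to\bar Q=Q/G$ be the projection, and assume $TQ=\Delta\oplus\ker T\pi$. We use the following notation.

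- $\mathcal A$ is the connection form. Thus $\ker\mathcal A=\Delta$ and $\mathcal A(\xi_Q)=\xi$, where $\xi_Q$ is the generator of $\xi\in\mathfrak g$. On $\Delta$, its curvature equals $d\mathcal A$.
- $u^{\rm h}\in\Delta_q$ is the horizontal lift of $u\in T_{\pi(q)}\bar Q$.
- $J:T^*Q\to\mathfrak g^*$ is the momentum map, given by $\langle J(p),\xi\rangle=\langle p,\xi_Q\rangle$.
- $\bar L(u)=L(u^{\rm h})$ is the reduced Lagrangian, and $\mathbb F$ denotes the fibre derivative.

Assume that $\mathbb F\bar L$ is a diffeomorphism, and let $\bar H$ be the Hamiltonian of $\bar L$. This holds for the weakly degenerate Chaplygin systems of [1], where $L=\frac12g(v,v)-V$ with $g$ positive definite on $\Delta$.

Given a one-form $\bar\gamma$ on $\bar Q$, put

$$
\bar X=(\mathbb F\bar L)^{-1}\circ\bar\gamma,\qquad X=\bar X^{\rm h},\qquad \gamma=\mathbb FL\circ X,\qquad \mu=J\circ\gamma,
$$

and define $h$ as in Theorem 1. The two-form $\Xi$ on $T^*\bar Q$ is defined in [1] by

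$$
\Xi_\alpha(U,W)=\Big\langle J\Big(\mathbb FL\big(((\mathbb F\bar L)^{-1}\alpha)^{\rm h}\big)\Big),\ d\mathcal A(u^{\rm h},w^{\rm h})\Big\rangle,
$$

where $u,w\in T\bar Q$ are the projections of $U,W\in T_\alpha T^*\bar Q$. Directly from this definition,

$$
(\bar\gamma^*\Xi)(u,w)=\langle\mu,\,d\mathcal A(u^{\rm h},w^{\rm h})\rangle. \tag{5}
$$

**Theorem 3.** *For every one-form $\bar\gamma$ on $\bar Q$,*

$$
h=\bar H\circ\bar\gamma\circ\pi,\qquad d\gamma(u^{\rm h},w^{\rm h})=(d\bar\gamma+\bar\gamma^*\Xi)(u,w).
$$

*Hence, for a constant $E$, the equations $h=E$ and $d\gamma|_\Delta=0$ hold if and only if $\bar H\circ\bar\gamma=E$ and $d\bar\gamma+\bar\gamma^*\Xi=0$.*

The "if" direction is [1, Theorem 5.2].

*Proof.* Differentiating $\bar L(u)=L(u^{\rm h})$ along the fibre at $\bar X$ gives $\langle\gamma,u^{\rm h}\rangle=\langle\bar\gamma,u\rangle$. Therefore

$$
h=\big(\langle\bar\gamma,\bar X\rangle-\bar L\circ\bar X\big)\circ\pi=\bar H\circ\bar\gamma\circ\pi .
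$$

In a basis of $\mathfrak g$ we also have

$$
\gamma=\pi^*\bar\gamma+\mu_a\mathcal A^a,
$$

because the two sides agree on horizontal vectors and on each $\xi_Q$. Thus

$$
d\gamma=\pi^*d\bar\gamma+\mu_a\,d\mathcal A^a+d\mu_a\wedge\mathcal A^a .
$$

The last term vanishes on pairs of horizontal vectors, and (5) identifies the middle term. The final assertion follows because $\pi$ is surjective and every vector of $\Delta$ is a horizontal lift. ∎

## References

[1] M. Leok, T. Ohsawa, D. Sosa, *Hamilton–Jacobi theory for degenerate Lagrangian systems with holonomic and nonholonomic constraints*, J. Math. Phys. 53 (2012), 072905. arXiv:1109.6056.

[2] H. Yoshimura, J. E. Marsden, *Dirac structures in Lagrangian mechanics. Part I: Implicit Lagrangian systems*, J. Geom. Phys. 57 (2006), 133–156.

[3] D. Iglesias-Ponte, M. de León, D. Martín de Diego, *Towards a Hamilton–Jacobi theory for nonholonomic mechanical systems*, J. Phys. A 41 (2008), 015205. arXiv:0705.3739.

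[4] T. Ohsawa, A. M. Bloch, *Nonholonomic Hamilton–Jacobi equation and integrability*, J. Geom. Mech. 1 (2009), 461–481. arXiv:0906.3357.

[5] M. de León, J. C. Marrero, D. Martín de Diego, *Linear almost Poisson structures and Hamilton–Jacobi equation. Applications to nonholonomic mechanics*, J. Geom. Mech. 2 (2010), 159–198. arXiv:0801.4358.

[6] J. F. Cariñena, X. Gràcia, G. Marmo, E. Martínez, M. C. Muñoz-Lecanda, N. Román-Roy, *Geometric Hamilton–Jacobi theory for nonholonomic dynamical systems*, Int. J. Geom. Methods Mod. Phys. 7 (2010), 431–454. arXiv:0908.2453.

[7] J. F. Cariñena, X. Gràcia, G. Marmo, E. Martínez, M. C. Muñoz-Lecanda, N. Román-Roy, *Hamilton–Jacobi theory and the evolution operator*, arXiv:0907.1039 (2009).

[8] V. V. Kozlov, *On invariant manifolds of nonholonomic systems*, Regul. Chaotic Dyn. 17 (2012), 131–141.

[9] M. Leok, D. Sosa, *Dirac structures and Hamilton–Jacobi theory for Lagrangian mechanics on Lie algebroids*, arXiv:1211.4561 (2012).

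[10] C. Carathéodory, *Variationsrechnung und partielle Differentialgleichungen erster Ordnung*, Teubner, Leipzig, 1935.

[11] T. Ohsawa, O. E. Fernandez, A. M. Bloch, D. V. Zenkov, *Nonholonomic Hamilton–Jacobi theory via Chaplygin Hamiltonization*, J. Geom. Phys. 61 (2011), 1263–1291. arXiv:1102.4361.
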